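\documentclass[prd,twocolumn,nofootinbib,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\gD}{\gamma_D}
\newcommand{\BR}{{\rm BR}}
\newcommand{\Lsd}{\Lambda_{sd}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\KK}{\mbox{$K^0$--$\bar K^0$}}

\begin{document}

\title{Chiral interference lowers the sensitivity targets\\
for dark photons in charged kaon decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reassess the decays $K^+\to\pi^+\gamma\,\gD$ and $K^+\to\pi^+\pi^0\gD$,
where $\gD$ is an invisible dark photon emitted through an $s\to d$ dipole
operator. At leading chiral order both amplitudes follow from two constants
computed in lattice QCD. We determine the relative sign of these constants and
find that they interfere destructively in the radiative mode, whereas the
existing chiral prediction adds them. The rate drops by a factor of 60, and
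the model-independent bound on the branching ratio for a massless dark photon
falls from $5.6\times10^{-7}$ to $9\times10^{-9}$. We give the radiative
distribution in closed form for any dark photon mass. We also show that the
quark-model amplitude behind the recently proposed two-pion target violates a
chiral low-energy theorem; its rate exceeds the chiral one by a factor of about
16. For the messenger model in which those targets were derived, the KOTO limit
on $K_L\to\gamma\,\gD$ then gives
$\BR(K^+\to\pi^+\gamma\,\gD)\lesssim4\times10^{-12}$ and
$\BR(K^+\to\pi^+\pi^0\gD)\lesssim1.0\times10^{-9}$, in place of
$6\times10^{-10}$ and $7\times10^{-7}$. Estimated higher-order corrections can
raise these bounds to $4\times10^{-11}$ and $2.3\times10^{-9}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dark sector may contain an Abelian gauge boson, the dark photon
$\gD$~\cite{Holdom}. If this particle is massless, its leading couplings to
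quarks are dipole operators~\cite{Dobrescu}. The flavor-changing dipole
$s\to d\,\gD$ can be sought in kaon decays with missing energy. Since
$K^+\to\pi^+\gD$ is forbidden at zero mass, the simplest charged modes are
$K^+\to\pi^+\pi^0\gD$~\cite{FGM17} and $K^+\to\pi^+\gamma\,\gD$~\cite{ST}.

Fabbrichesi, Gabrielli and M\"u\"ursepp~\cite{FGM26} recently computed both
modes in the chiral quark model ($\chi$QM), for massless and massive dark
photons. They bounded the dipole through \KK\ mixing in a model with scalar
messengers. For zero mass they obtained the sensitivity targets
\begin{align}
\BR(K^+\to\pi^+\pi^0\gD)&\lesssim7\times10^{-7}\,,\nonumber\\
\BR(K^+\to\pi^+\gamma\,\gD)&\lesssim6\times10^{-10}\,.
\label{old}
\end{align}
Su and Tandean~\cite{ST} had used chiral perturbation theory (ChPT) and hyperon
data to obtain the model-independent bounds $2.4\times10^{-6}$ and
$5.6\times10^{-7}$, respectively. At equal coupling the two calculations
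disagree by a factor of 16 in each channel, in opposite directions.

On the experimental side, OKA finds
$\BR(K^+\to\pi^+\pi^0\gD)<2.5\times10^{-6}$~\cite{OKA}, and BESIII has searched
for the hyperon modes~\cite{BES}. KOTO has searched for $K_L\to\gamma\,\gD$, a
probe proposed in Ref.~\cite{ST}, and finds for a massless dark
photon~\cite{KOTO}
\begin{equation}
\BR(K_L\to\gamma\,\gD)<3.4\times10^{-7}\quad(90\%\ {\rm C.L.})\,.
\label{koto}
\end{equation}
This limit is not used in Ref.~\cite{FGM26}.

The chiral realization of the tensor current is
known~\cite{CIP,Gao,CM,MS,KS}. It involves two constants, and the radiative
amplitude depends on their relative sign. Gao~\cite{Gao}, studying the
analogous ordinary-photon dipole, noted that they might cancel. His quark-model
values do cancel in part, but he left the sign in QCD open. Later work assigned
both constants positive values in a convention in which they
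add~\cite{MS,ST}.

Our main result is that they subtract. We establish this by matching both
constants to lattice QCD in a single convention, and we check it with an
argument that involves no convention. We then derive the radiative distribution
for any mass, identify a failure of the $\chi$QM two-pion amplitude, and obtain
new targets. The leading-order two-pion and $K_L$ amplitudes are
known~\cite{KS,ST}. We derive them again only because the comparison needs a
common normalization.

Section~\ref{sec:amp} contains the amplitudes and rates,
Sec.~\ref{sec:constraints} the constraints on the couplings, and
Sec.~\ref{sec:limits} an estimate of higher orders. The bounds are collected in
Sec.~\ref{sec:bounds}, and Sec.~\ref{sec:concl} concludes. Polarization sums
and phase-space integrals are given in the Appendix.

\section{Amplitudes and decay rates}
\label{sec:amp}

We write the interaction as
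\begin{equation}
{\cal L}=-\bar d\,\sigma_{\mu\nu}(C+C_5\gamma_5)\,s\,F_D^{\mu\nu}+{\rm h.c.}\,,
\label{dipole}
\end{equation}
with $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$ and couplings
renormalized at 2~GeV. Quark masses and $V_{ud}^*V_{us}$ are real and positive.
The operator of Ref.~\cite{FGM26} corresponds to $|C|=1/(2\Lsd)$ and $C_5=0$.
We set $C_5=0$ until Sec.~\ref{sec:general}, and we denote the dark photon mass
by $m$.

Couple the light quarks to Hermitian flavor matrices through
$\bar q\gamma^\mu v_\mu q+\bar q\sigma_{\mu\nu}t^{\mu\nu}q$, so that
$D_\mu=\partial_\mu-iv_\mu$. In our case
\begin{equation}
v_\mu=-eQA_\mu\,,\qquad
t_{32}^{\mu\nu}=(t_{23}^{\mu\nu})^*=-C^*F_D^{\mu\nu}\,,
\end{equation}
where $Q={\rm diag}(2,-1,-1)/3$. The mesons enter through
$u=\exp(i\Phi/2f)$, with $\Phi=\lambda^a\phi^a$ and $f=92.1$~MeV. In particular
$\Phi_{13}=\sqrt2K^+$ and $\Phi_{21}=\sqrt2\pi^-$.

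At lowest order there are exactly two terms linear in the tensor
source~\cite{CM,MS}. We normalize them as
\begin{equation}
{\cal L}_T=-\frac\tau2\langle t_+^{\mu\nu}f_{+\mu\nu}\rangle
-iaf^2\langle t_+^{\mu\nu}[u_\mu,u_\nu]\rangle\,,
\label{LT}
\end{equation}
where $\langle\cdots\rangle$ is the flavor trace and $a$, $\tau$ are real. The
building blocks are
\begin{align}
t_+&=u^\dagger t_Lu^\dagger+u\,t_R\,u\nonumber\\
&=t+\frac{\{\Phi,\tilde t\}}{2f}-\frac{\{\Phi,\{\Phi,t\}\}}{8f^2}+\dots,
\nonumber\\
f_{+\mu\nu}&=2v_{\mu\nu}-\frac{[\Phi,[\Phi,v_{\mu\nu}]]}{4f^2}+\dots,
\nonumber\\
u_\mu&=-D_\mu\Phi/f+\dots
\label{blocks}
\end{align}
Here $v_{\mu\nu}$ is the field strength of $v_\mu$,
$\tilde t^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}t_{\rho\sigma}$ and
$t_{L,R}=(t\pm i\tilde t)/2$. The sign convention for $\epsilon$ affects only
the overall sign of amplitudes with an odd number of mesons.

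\subsection{The two constants and their relative sign}
\label{sec:sign}

\paragraph{The constant $\tau$.}
With no mesons, Eq.~(\ref{LT}) gives the response of the vacuum to a constant
field,
\begin{equation}
\langle0|\bar q\sigma_{\mu\nu}q|0\rangle=-\tau\,v_{\mu\nu}\,.
\label{taudef}
\end{equation}
The sign quoted for this quantity depends on the definitions of
$\sigma_{\mu\nu}$, of the charge and of the condensate. We remove this
ambiguity by comparing with a free quark. From
$(i\slashed D)^2=-D^2+\frac12\sigma^{\alpha\beta}v_{\alpha\beta}$ and
${\rm tr}(\sigma_{\mu\nu}\sigma^{\alpha\beta})v_{\alpha\beta}=8v_{\mu\nu}$ one
finds
\begin{equation}
\langle0|\bar q\sigma_{\mu\nu}q|0\rangle_{\rm free}
=-4N_cm_qv_{\mu\nu}\!\int\!\frac{d^4p_E}{(2\pi)^4}\frac1{(p_E^2+m_q^2)^2}\,.
\end{equation}
Thus, in our convention,
\begin{equation}
\tau_{\rm free}=+\frac{3m_q}{4\pi^2}\ln\frac{\Lambda_{\rm UV}^2}{m_q^2}\,.
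\label{taufree}
\end{equation}

The same logarithm is present in the lattice data, so it calibrates their sign.
Bali {\it et al.}~\cite{Bali12} fit their tensor coefficient to
\begin{equation}
c_0+c_1R+c_2R\ln(R^2a_{\rm lat}^2)\,,\qquad R=m_q/m_q^{\rm phys}\,,
\end{equation}
where $a_{\rm lat}$ is the lattice spacing. They find $c_0\simeq-40$~MeV and
$c_2>0$, with $c_2/m_q^{\rm phys}$ close to the free value $3/4\pi^2$
(their Eq.~(23) and Table~I). For $a_{\rm lat}\to0$ the logarithmic term is
negative. The chiral limit $c_0$ therefore has the same sign as the free-quark
logarithm, and Eq.~(\ref{taufree}) implies $\tau>0$. A later calculation gives
the magnitude $45.4(1.5)$~MeV~\cite{Bali20}; see also Ref.~\cite{ETM24}. We
adopt
\begin{equation}
\tau=+45(5)~\MeV\,,
\label{tauval}
\end{equation}
with an error that covers the older value.

\paragraph{The constant $a$.}
The lowest-order vector current is $J_\mu=-\frac i2[\Phi,\partial_\mu\Phi]$.
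For two mesons and no photon, Eq.~(\ref{LT}) says that
\begin{equation}
\bar q\sigma_{\mu\nu}q\;\to\;a\,(\partial_\mu J_\nu-\partial_\nu J_\mu)\,.
\label{adef}
\end{equation}
This relation does not depend on the phases of the meson states. For
$K^-(p)\to\pi^-(p')$ it reads
\begin{align}
\langle\pi^-|\bar d\gamma_\mu s|K^-\rangle&=(p+p')_\mu\,,\nonumber\\
\langle\pi^-|\bar d\sigma_{\mu\nu}s|K^-\rangle&=-2ia\,(p_\mu p'_\nu-p_\nu p'_\mu)\,.
\end{align}
Hence $a=f_T(0)/(m_K+m_\pi)$, with $f_T$ in the standard convention, namely the
one in which $f_T/f_+>0$ for heavy quarks. Indeed, for velocities $w$ and $w'$
the heavy-quark trace
$\frac14{\rm tr}[(1+\slashed w')\Gamma(1+\slashed w)]$ equals $(w+w')_\mu$ for
$\Gamma=\gamma_\mu$ and $-i(w_\mu w'_\nu-w_\nu w'_\mu)$ for
$\Gamma=\sigma_{\mu\nu}$. Lattice QCD finds a positive $f_T$ for
$D\to\pi,K$~\cite{Lubicz} and $f_T(0)=0.417(15)$ for $K\to\pi$~\cite{Baum}.
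Therefore
\begin{equation}
a=+0.658(24)~\GeV^{-1}\,.
\label{aval}
\end{equation}

\paragraph{A check free of conventions.}
Vector dominance is a familiar way to estimate such
constants~\cite{BBK,MP}. Here we use it to compare their signs. Let a vector
meson couple to the sources through
$f_VM_V\,v^\mu V_\mu+f_V^T\,t^{\mu\nu}V_{\mu\nu}$. After an integration by
parts it couples only to
\begin{equation}
\hat v^\nu=v^\nu-2\kappa\,\partial_\mu t^{\mu\nu}\,,\qquad
\kappa=\frac{f_V^T}{f_VM_V}\,.
\label{vhat}
\end{equation}
Integrating it out gives $-\frac12f_V^2\hat v^2$ at low momentum. The cross term
is $-\kappa f_V^2\,t^{\mu\nu}v_{\mu\nu}$, so $\tau=\kappa f_V^2$. If the same
meson dominates the vector form factor, $v\cdot J$ is replaced by
$\hat v\cdot J$, which is Eq.~(\ref{adef}) with $a=\kappa$. Consequently
\begin{equation}
\tau\simeq f_V^2\,a\,,
\end{equation}
whatever the sign of $f_V^T$. With $f_V\simeq210$~MeV this gives
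$|\tau|\simeq29$~MeV, two thirds of the lattice value. For the two constants to
have opposite signs, heavier states would have to contribute $-2.5$ times as
much as the $\rho$.

In the convention of Eq.~(3) of Ref.~\cite{ST}, our constants correspond to
\begin{equation}
a_T=a\,,\qquad a_T'=-\frac{\tau}{2f^2}=-2.7(3)~\GeV^{-1}\,.
\label{dict}
\end{equation}
The value used there, following Refs.~\cite{MS,KS}, is
$a_T'=+3.3(1.1)~\GeV^{-1}$, together with $a_T>0$.

\subsection{One-pion $K^+\to\pi^+\gamma\,\gD$ radiative decay}
\label{sec:rad}

The terms of Eq.~(\ref{LT}) with two mesons are
\begin{equation}
-2ia\langle t^{\mu\nu}D_\mu\Phi D_\nu\Phi\rangle
+\frac\tau{4f^2}\langle t^{\mu\nu}\{\Phi^2,v_{\mu\nu}\}\rangle\,.
\end{equation}
Using $Q_d+Q_s=-2/3$, their $K^+\pi^-$ component is
\begin{equation}
4iaC^*F_D^{\mu\nu}D_\mu\pi^-D_\nu K^+
-\frac{e\tau}{3f^2}C^*F_D^{\mu\nu}F_{\mu\nu}\,\pi^-K^+ .
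\end{equation}
We integrate the first term by parts. Since
$[D_\mu,D_\nu]K^+=ieF_{\mu\nu}K^+$ and $\partial_\mu F_D^{\mu\nu}=-m^2A_D^\nu$
on shell, we obtain
\begin{align}
{\cal L}_{K\pi}={}&4iaC^*m^2A_D^\nu\,\pi^-D_\nu K^+\nonumber\\
&+2e\,b\,C^*F_D^{\mu\nu}F_{\mu\nu}\,\pi^-K^+\,,
\label{LKpi}
\end{align}
where
\begin{equation}
\boxed{\;b=a-\frac{\tau}{6f^2}=-0.23(10)~\GeV^{-1}\;}
\label{b}
\end{equation}
The two terms are $0.658$ and $0.884~\GeV^{-1}$, and they largely cancel. With
Eq.~(\ref{dict}), $b=a_T+a_T'/3$. Our expression thus agrees with that of
Ref.~\cite{ST}, and the difference lies in the sign of the input. The value used
there is $b=1.76~\GeV^{-1}$.

The first line of Eq.~(\ref{LKpi}) gives the two-body amplitude
${\cal M}_0=4aC^*m^2\,p\cdot\eta$, where $\eta$ is the conjugated polarization
of the dark photon. With $\lambda_0=\lambda(m_K^2,m_\pi^2,m^2)$ the
K\"all\'en function,
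\begin{align}
\textstyle\sum|{\cal M}_0|^2&=4a^2|C|^2m^2\lambda_0\,,\nonumber\\
\Gamma(K^+\to\pi^+\gD)&=\frac{a^2|C|^2m^2\lambda_0^{3/2}}{4\pi m_K^3}\,,
\label{twobody}
\end{align}
in agreement with Ref.~\cite{FGM26}.

For $K^+(p)\to\pi^+(p')\gamma(q,\varepsilon)\gD(k,\eta)$, the photon can come
from either meson line, from the covariant derivative, or from the contact term.
The sum is
\begin{equation}
{\cal M}=4eC^*\,(a\,m^2B-b\,G)\,,
\label{Mrad}
\end{equation}
where
\begin{align}
B&=\frac{(p'\!\cdot\varepsilon)(p\cdot\eta)}{p'\!\cdot q}
-\frac{(p\cdot\varepsilon)(p'\!\cdot\eta)}{p\cdot q}-\varepsilon\cdot\eta\,,
\nonumber\\
G&=(k\cdot q)(\varepsilon\cdot\eta)-(k\cdot\varepsilon)(q\cdot\eta)\,.
\end{align}
Both structures vanish for $\varepsilon\to q$. The polarization sums in the
Appendix give
\begin{align}
\sum|{\cal M}|^2={}&e^2S\sum|{\cal M}_0|^2
+32e^2|C|^2\Big[(am^2+b\,k\cdot q)^2\nonumber\\
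&\qquad+ab\,m^2(p\cdot q)(p'\!\cdot q)\,S\Big]\,,
\label{M2rad}
\end{align}
with the eikonal factor $S=-[p'/(p'\!\cdot q)-p/(p\cdot q)]^2$. The distribution
is
\begin{equation}
\frac{d^2\Gamma}{ds\,dt}=\frac{\sum|{\cal M}|^2}{256\pi^3m_K^3}\,,
\end{equation}
with $s=(k+q)^2$ and $t=(p'+q)^2$. Equation~(\ref{M2rad}) holds for every mass
and needs no loop functions. Its first term is the soft-photon term required by
Low's theorem~\cite{Low}.

For $m=0$ only the contact term remains, and
\begin{equation}
\frac{d\Gamma}{ds}=\frac{\alpha\,b^2|C|^2}{8\pi^2m_K^3}\,
s^2\lambda^{1/2}(m_K^2,m_\pi^2,s)\,.
\end{equation}
The integral is elementary (see the Appendix) and yields
\begin{align}
\BR(K^+\to\pi^+\gamma\,\gD)&=8.65\times10^8\,b^2|C|^2~\GeV^4\nonumber\\
&=4.4\times10^7\,|C|^2~\GeV^2\,.
\label{BRrad}
\end{align}
Setting $b=1.76~\GeV^{-1}$ reproduces the coefficient $2.67\times10^9$ of
Ref.~\cite{ST}, which is 60 times larger. The sign alone accounts for a factor
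of 47. The $\chi$QM coefficient of Ref.~\cite{FGM26}, $1.6\times10^8$,
corresponds to $|b|=0.43~\GeV^{-1}$. It lies much closer to the destructive
result than to the constructive one.

\subsection{Two-pion $K^+\to\pi^+\pi^0\gD$ decay}
\label{sec:twopi}

The three-meson term of Eq.~(\ref{LT}) without photons is
$-(ia/f)\langle\tilde t^{\mu\nu}\{\Phi,\partial_\mu\Phi\partial_\nu\Phi\}\rangle$.
Write $t_{\mu\nu}=\partial_\mu T_\nu-\partial_\nu T_\mu$ and integrate by
parts. This gives
\begin{align}
{\cal L}_{K\pi\pi}&=\frac{2ia}f\,\epsilon^{\mu\nu\rho\sigma}
\langle T_\sigma\,\partial_\mu\Phi\,\partial_\nu\Phi\,\partial_\rho\Phi\rangle
\nonumber\\
&\supset-\frac{8ia}f\,C^*\epsilon^{\mu\nu\rho\sigma}
\partial_\mu\pi^-\partial_\nu\pi^0\partial_\rho K^+A_{D\sigma}\,.
\label{LKpipi}
\end{align}
No equation of motion was used, so the vertex holds for any $m$. Up to a phase,
and with $q_{1,2}$ the pion momenta,
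\begin{equation}
{\cal M}=\frac{8aC^*}f\,\epsilon_{\mu\nu\rho\sigma}\,
\eta^\mu q_1^\nu q_2^\rho k^\sigma\,.
\label{Mpipi}
\end{equation}
Let $s=(q_1+q_2)^2$, $\beta^2=1-4m_\pi^2/s$ and
$\lambda=\lambda(m_K^2,s,m^2)$. In the dipion frame the squared $\epsilon$
structure sums to $s\beta^2\lambda\sin^2\theta/16$. Hence
\begin{equation}
\Gamma=\frac{a^2|C|^2\,I(m)}{96\pi^3f^2m_K^3}\,,\qquad
I(m)=\!\int\! ds\,s\,\beta^3\lambda^{3/2}\,.
\label{Gpipi}
\end{equation}
For $m=0$ we recover the result of Ref.~\cite{ST},
\begin{equation}
\BR(K^+\to\pi^+\pi^0\gD)=1.12\times10^{10}\,|C|^2~\GeV^2\,.
\label{BRpipi}
\end{equation}
The value in Ref.~\cite{FGM26} is 16.5 times larger.

Chiral symmetry decides between the two. Equations~(\ref{twobody}) and
(\ref{Mpipi}) contain the same constant. Their ratio is a low-energy theorem,
which every chirally symmetric model must satisfy at vanishing momenta and meson
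masses. Reference~\cite{FGM26} uses a two-body form factor $F_X$, with
$|F_X|=2a$, and a two-pion form factor $F$. In this notation the theorem is
\begin{equation}
\frac{|F|}{m_K^3}=\frac{2|F_X|}{f\Lsd}\,.
\label{LET}
\end{equation}
Their expressions involve loop functions of a constituent mass $M$. At zero
momenta these are $C_0=-1/(2M^2)$, $D_0=1/(6M^4)$ and $D_{00}=-1/(12M^2)$, and
the expressions reduce to
\begin{equation}
|F_X|=\frac M{4\pi^2f^2}\,,\qquad
\frac{|F|}{m_K^3}=\frac M{\pi^2f^3\Lsd}=\frac{4|F_X|}{f\Lsd}\,.
\end{equation}
This violates Eq.~(\ref{LET}) by a factor of two, or four in the rate. The
remaining factor of about four must come from the momentum dependence of the
quark loops. These are evaluated above an unphysical two-quark threshold, since
$2M=400~\MeV<m_K$.

\subsection{The decay $K_L\to\gamma\,\gD$ and general couplings}
\label{sec:general}

The one-meson term of Eq.~(\ref{LT}) is
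\begin{equation}
-\frac\tau{2f}\langle\tilde t^{\mu\nu}\{\Phi,v_{\mu\nu}\}\rangle
=\frac{2e\tau}{3f}\tilde F_D^{\mu\nu}F_{\mu\nu}
\big(\phi^6\,{\rm Re}\,C-\phi^7\,{\rm Im}\,C\big).
\end{equation}
Neglecting indirect CP violation, $K_L=\phi^6$. For $m=0$,
\begin{equation}
\Gamma(K_L\to\gamma\,\gD)=\frac{2\alpha\tau^2m_K^3}{9f^2}({\rm Re}\,C)^2\,.
\label{GKL}
\end{equation}

We now restore $C_5$, for $m=0$. The factor $\gamma_5$ turns $F_D$ into its
dual, and a wave of definite helicity is an eigenvector of duality. Labelling
the two helicities by $h=\pm1$, the effect is $C^*\to C^*+hC_5^*$ in $t_{32}$
and $C\to C-hC_5$ in $t_{23}$. Charged decays involve $t_{32}$, while the $K_L$
decay involves $(t_{23}+t_{32})/2$. After summing over $h$, the factor $|C|^2$
in the charged rates and the factor $({\rm Re}\,C)^2$ in Eq.~(\ref{GKL}) become,
respectively~\cite{ST},
\begin{equation}
g^2=|C|^2+|C_5|^2\,,\quad g_+^2=({\rm Re}\,C)^2+({\rm Im}\,C_5)^2 .
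\end{equation}
Numerically,
\begin{equation}
\BR(K_L\to\gamma\,\gD)=3.71\times10^{12}\,g_+^2~\GeV^2\,.
\label{BRKL}
\end{equation}

Define
\begin{equation}
{\cal D}=\frac{g_+^2}{g^2}\le1\,,\qquad r=\frac{6f^2a}\tau=0.74(9)\,.
\end{equation}
The ratio $r$ does not depend on the renormalization scale.
Equations~(\ref{BRrad}), (\ref{BRpipi}) and (\ref{BRKL}) combine into
\begin{align}
\frac{\BR(K^+\to\pi^+\gamma\,\gD)}{\BR(K_L\to\gamma\,\gD)}
&=1.82\times10^{-4}\,\frac{(1-r)^2}{\cal D}\,,\nonumber\\
\frac{\BR(K^+\to\pi^+\pi^0\gD)}{\BR(K_L\to\gamma\,\gD)}
&=5.45\times10^{-3}\,\frac{r^2}{\cal D}\,.
\label{ratios}
\end{align}
The sign found in Sec.~\ref{sec:sign} is the statement that $r>0$.

\section{Constraints on the dipole couplings}
\label{sec:constraints}

For a massless dark photon we use three laboratory constraints.

\paragraph{Hyperon decays.}
These give $g^2<2.1\times10^{-16}~\GeV^{-2}$ for arbitrary
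couplings~\cite{ST}. The OKA limit, combined with Eq.~(\ref{BRpipi}), gives
almost the same number.

\paragraph{\KK\ mixing.}
In the messenger model of Ref.~\cite{FGM26}, with dark fine-structure constant
$\alpha_D=0.1$, mixing requires $\Lsd>2.54\times10^5$~TeV. This is
$|C|^2<3.9\times10^{-18}~\GeV^{-2}$.

\paragraph{The decay $K_L\to\gamma\,\gD$.}
Equations~(\ref{koto}) and (\ref{BRKL}) give
\begin{equation}
g_+^2<9.2\times10^{-20}~\GeV^{-2}\,.
\label{gplus}
\end{equation}
This step is the one anticipated in Ref.~\cite{ST}, with an updated value of
$\tau$. It needs no ultraviolet model, but its effect on the charged modes
depends on ${\cal D}$.

The messenger couplings of Ref.~\cite{FGM26} are flavor universal. The loop then
generates $\bar q_i\sigma_{\mu\nu}(cP_R+c^*P_L)q_j$, with $c$ independent of the
flavors $i,j$. It follows that $C={\rm Re}\,c$ and $C_5=i\,{\rm Im}\,c$, so that
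${\cal D}=1$.\footnote{Reference~\cite{FGM26} defines $\sigma_{\mu\nu}$ without
the factor $i$, which affects none of its rates. We take the phase of the
coupling from its messenger model.} For real $C$ and $C_5=0$,
Eq.~(\ref{gplus}) means
\begin{equation}
\Lsd>1.65\times10^6~\TeV\,,
\end{equation}
independently of $\alpha_D$ and of the messenger masses.

A dipole of a single chirality, $C_5=\pm C$, has ${\cal D}=1/2$ for every phase.
The $K_L$ constraint is lost only for ${\cal D}\to0$, that is, for imaginary $C$
and real $C_5$. This requires the two chiral couplings $C\pm C_5$ to have equal
moduli and a particular phase relation.

\section{Higher-order corrections and limitations}
\label{sec:limits}

Our amplitudes are those of leading-order $SU(3)$ ChPT, for which corrections of
about $30\%$ are typical. The following estimates of these corrections are not
rigorous bounds.

\paragraph{Two-pion and $K_L$ amplitudes.}
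Both can be checked against data at the physical kaon mass. Suppose that the
$K^*$ pole dominates the vector and tensor currents. Evaluating
Eq.~(\ref{vhat}) at the pole, the amplitude for emitting a massless dark photon
is $2C^*M_{K^*}f_{K^*}^T/f_{K^*}$ times the matrix element of
$\eta_\mu\bar s\gamma^\mu d$. We use $f_{K^*}^T/f_{K^*}=0.71$~\cite{RBC} and
$f_{K^*}=204$~MeV~\cite{BSZ}.

For two pions, isospin relates the vector matrix element to the $K_{e4}$ form
factor $|h_p|=2.27$~\cite{NA48}. The coefficient $8a/f=57~\GeV^{-2}$ in
Eq.~(\ref{Mpipi}) is replaced by
\begin{equation}
2M_{K^*}\frac{f_{K^*}^T}{f_{K^*}}\,\frac{2\sqrt2\,|h_p|}{m_K^3}
\simeq68~\GeV^{-2}\,.
\end{equation}
For the neutral mode, the width
$\Gamma(K^{*0}\to K^0\gamma)=\alpha g_{K^*}^2E_\gamma^3/3=116$~keV~\cite{PDG}
gives $g_{K^*}=1.27~\GeV^{-1}$. The coefficient $\sqrt2\tau/(3f)=0.23$ is then
replaced by $g_{K^*}f_{K^*}^T\simeq0.18$.

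Both checks agree with leading order to about $20\%$ in the amplitude. They
offer no support for the factor of four implied by the $\chi$QM result. Taken
together they raise the second ratio in Eq.~(\ref{ratios}) by a factor of 2.2,
which we use as our allowance for higher orders.

\paragraph{Radiative amplitude.}
Because of the cancellation, the relative uncertainty of $b$ is of order one,
and $b$ could vanish. An upper bound is more stable. Moving the two terms in
Eq.~(\ref{b}) by $30\%$ in opposite directions gives
\begin{equation}
|b|\le0.69~\GeV^{-1}\,.
\label{bmax}
\end{equation}
Even then the rate is 6.5 times smaller than that of Ref.~\cite{ST}.

\paragraph{Astrophysics.}
The SN1987A cooling bound~\cite{SN} is stronger than all the constraints in
Sec.~\ref{sec:constraints}, but it depends on supernova modeling. Like
Ref.~\cite{FGM26}, we do not use it for the targets. With our amplitudes, the
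indicative values quoted there become $8\times10^{-11}$ for the two-pion mode
and $3\times10^{-13}$ for the radiative one.

\section{Phenomenological bounds}
\label{sec:bounds}

For a massless dark photon, Eqs.~(\ref{koto}) and (\ref{ratios}) give
\begin{equation}
\boxed{
\begin{aligned}
\BR(K^+\to\pi^+\gamma\,\gD)&\lesssim4\times10^{-12}/{\cal D}\,,\\
\BR(K^+\to\pi^+\pi^0\gD)&\lesssim1.0\times10^{-9}/{\cal D}\,.
\end{aligned}}
\label{main}
\end{equation}
With the allowances of Sec.~\ref{sec:limits}, the numerators become
$4\times10^{-11}$ and $2.3\times10^{-9}$. For the model of Ref.~\cite{FGM26},
where ${\cal D}=1$, the radiative and two-pion targets in Eq.~(\ref{old}) are
lowered by factors of about 150 and 700. With the allowances the factors are 15
and 300.

For arbitrary couplings, including ${\cal D}=0$, the hyperon constraint gives
\begin{equation}
\boxed{\;\BR(K^+\to\pi^+\gamma\,\gD)\lesssim9\times10^{-9}\;}
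\label{allphase}
\end{equation}
or $9\times10^{-8}$ if Eq.~(\ref{bmax}) is saturated.

Table~\ref{tab:massless} compares these results with the best values available
from earlier work under each constraint. The radiative bound improves in every
case. For the two-pion mode we improve on Ref.~\cite{FGM26}, but not on what
follows from the formulas of Ref.~\cite{ST}. Inserting the KOTO limit in those
formulas gives a slightly smaller number than ours, because they use an older
and larger value of $|a_T'|$ with a $33\%$ error.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline\hline
&\multicolumn{2}{c}{$K^+\to\pi^+\gamma\,\gD$}
&\multicolumn{2}{c}{$K^+\to\pi^+\pi^0\gD$}\\
&earlier&here&earlier&here\\
\hline
Hyperons&$5.6\cdot10^{-7}$&$9\cdot10^{-9}$&$2.4\cdot10^{-6}$&$2.4\cdot10^{-6}$\\
Mixing&$6\cdot10^{-10}$&$1.7\cdot10^{-10}$&$7\cdot10^{-7}$&$4.3\cdot10^{-8}$\\
KOTO&$1.6\cdot10^{-10}$&$4\cdot10^{-12}$&$6.6\cdot10^{-10}$&$1.0\cdot10^{-9}$\\
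\hline\hline
\end{tabular}
\caption{Upper bounds on the branching ratios for a massless dark photon, at
leading order. The earlier values are from Ref.~\cite{ST} in the first row and
Ref.~\cite{FGM26} in the second. In the third row, which assumes ${\cal D}=1$,
they are obtained by inserting Eq.~(\ref{koto}) in the rates of
Ref.~\cite{ST}.}
\label{tab:massless}
\end{table}

For a massive dark photon with $C_5=0$, the coupling is bounded by the NA62
search for $K^+\to\pi^+X$~\cite{NA62}. The constant $a$ cancels between
Eqs.~(\ref{twobody}) and (\ref{Gpipi}), which leaves
\begin{equation}
{\cal R}(m)\equiv\frac{\BR(K^+\to\pi^+\pi^0\gD)}{\BR(K^+\to\pi^+\gD)}
=\frac{I(m)}{24\pi^2f^2m^2\lambda_0^{3/2}}\,.
\label{R}
\end{equation}
Table~\ref{tab:massive} lists this ratio and the resulting bounds. For a direct
comparison we keep the lower limits on $\Lsd$ of Ref.~\cite{FGM26}, which do not
rely on the $\chi$QM. The bounds tighten by factors between 14 and 18. The
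two-pion rate exceeds the two-body one only for $m\lesssim13$~MeV, rather than
up to 50~MeV.

As the mass grows, the radiative rate becomes dominated by the first term of
Eq.~(\ref{M2rad}), which is fixed by the two-body decay. We therefore do not
revise the radiative bounds of Ref.~\cite{FGM26} in that region.

\begin{table*}[t]
\centering
\begin{tabular}{cccccccc}
\hline\hline
$m$ [MeV]&$I(m)$ [$10^{-6}\,\GeV^{10}$]&$Y$&$Y$ of Ref.~\cite{FGM26}
&${\cal R}(m)$&$\Lsd^{\rm min}$ [TeV]&BR bound&BR bound of Ref.~\cite{FGM26}\\
\hline
0&4.18&$2.80\times10^3$&$4.61\times10^4$&--&$1.65\times10^6$&$1.0\times10^{-9}$&$7.1\times10^{-7}$\\
5&4.16&$2.79\times10^3$&$4.52\times10^4$&7.3&$5.7\times10^6$&$8.6\times10^{-11}$&$1.4\times10^{-9}$\\
10&4.11&$2.75\times10^3$&$4.40\times10^4$&1.8&$8.4\times10^6$&$3.9\times10^{-11}$&$6.2\times10^{-10}$\\
30&3.64&$2.44\times10^3$&$3.69\times10^4$&0.18&$2.0\times10^7$&$6.1\times10^{-12}$&$9.5\times10^{-11}$\\
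50&2.89&$1.94\times10^3$&$2.83\times10^4$&0.053&$3.4\times10^7$&$1.7\times10^{-12}$&$2.4\times10^{-11}$\\
80&1.69&$1.13\times10^3$&$1.66\times10^4$&0.013&$5.4\times10^7$&$3.9\times10^{-13}$&$5.7\times10^{-12}$\\
100&1.02&686&$9.75\times10^3$&$5.3\times10^{-3}$&$7.5\times10^7$&$1.2\times10^{-13}$&$1.8\times10^{-12}$\\
150&0.142&95&$1.37\times10^3$&$4.1\times10^{-4}$&$9.3\times10^7$&$1.1\times10^{-14}$&$1.6\times10^{-13}$\\
200&$9.2\times10^{-4}$&0.61&10.7&$2.1\times10^{-6}$&$1.7\times10^8$&$2.1\times10^{-17}$&$3.7\times10^{-16}$\\
\hline\hline
\end{tabular}
\caption{Leading-order results for
$\BR(K^+\to\pi^+\pi^0\gD)=Y/(\Lsd[\TeV])^2$. For $m=0$ the minimal scale comes
from KOTO and assumes real $C$. For $m>0$ it is taken from Table~IV of
Ref.~\cite{FGM26}.}
\label{tab:massive}
\end{table*}

\section{Conclusions}
\label{sec:concl}

The two existing calculations of dark photon emission in charged kaon decays
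disagreed in both channels, for two separate reasons. In
$K^+\to\pi^+\gamma\,\gD$, the chiral prediction used the wrong relative sign for
the $K\to\pi$ tensor form factor and the tensor response of the vacuum. The two
contributions largely cancel. In $K^+\to\pi^+\pi^0\gD$, the quark-model
amplitude does not respect the chiral relation to the two-body amplitude, and it
overestimates the rate.

For a massless dark photon, a radiative search must reach about $10^{-8}$ to
improve on hyperon data, 60 times below the previous chiral estimate. In the
messenger model of Ref.~\cite{FGM26}, the KOTO limit lowers the targets further,
to $4\times10^{-12}$ for the radiative mode and $10^{-9}$ for the two-pion mode.

Charged kaons remain important because they probe couplings with
${\cal D}\ll1$, to which $K_L\to\gamma\,\gD$ is blind. There the two-pion mode
is the better channel, with a leading-order rate about 250 times the radiative
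one. A two-pion signal well above a few times $10^{-9}$, if due to this dipole,
would point to precisely such couplings.

The cancellation also affects the ordinary-photon dipole contribution to
$K^\pm\to\pi^\pm\gamma\gamma$, which is proportional to the same combination
$3a_T+a_T'$~\cite{Gao,MS}. A sharper radiative prediction will require the
next-order corrections to $b$.

\section*{Appendix}

\paragraph{Polarization sums.}
Let $x=p\cdot q$, $y=p'\!\cdot q$ and $z=k\cdot q=x-y$. Choose the gauge
$p'\!\cdot\varepsilon=0$ with real polarization vectors, and put
$n=k\cdot\varepsilon=p\cdot\varepsilon$. Then $B=-\eta\cdot X$ and
$G=\eta\cdot Z$, where
\begin{equation}
X=\varepsilon+\frac nx\,p'\,,\qquad Z=z\,\varepsilon-n\,q\,.
\end{equation}
These vectors satisfy
\begin{equation}
k\cdot Z=0\,,\qquad k\cdot X=\frac{n}{2x}(m_K^2-m_\pi^2-m^2)\,.
\end{equation}
The sum of $n^2$ over the two photon polarizations is $x^2S$. Using
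$\sum\eta_\mu\eta_\nu=-g_{\mu\nu}+k_\mu k_\nu/m^2$, we find
\begin{align}
\textstyle\sum G^2&=2z^2\,,\qquad \textstyle\sum BG=-2z-xyS\,,\nonumber\\
\textstyle\sum B^2&=2+\frac{\lambda_0}{4m^2}\,S\,.
\end{align}
Inserting these in the square of Eq.~(\ref{Mrad}) gives Eq.~(\ref{M2rad}).

\paragraph{Phase-space integrals.}
We use $m_{K^+}=493.68$~MeV, $m_{K^0}=497.61$~MeV, $m_{\pi^+}=139.57$~MeV,
$\Gamma_{K^+}=5.317\times10^{-17}$~GeV and
$\Gamma_{K_L}=1.287\times10^{-17}$~GeV~\cite{PDG}. Set
$\Sigma=m_K^2+m_\pi^2$, $\Delta=m_K^2-m_\pi^2$ and $P=m_K^2m_\pi^2$. The
radiative integral is
\begin{align}
\int_0^{(m_K-m_\pi)^2}\!\!\!ds\,s^2\lambda^{1/2}
={}&(\Sigma^2+P)\Big(\frac{\Sigma\Delta}2-2P\ln\frac{m_K}{m_\pi}\Big)
\nonumber\\
&-\frac5{12}\Sigma\Delta^3\,,
\end{align}
which equals $5.99\times10^{-5}~\GeV^8$.

For two pions we take the average mass $m_\pi=137.27$~MeV. Let $\bar s$ and
$\delta$ be the midpoint and half-width of the interval
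$[4m_\pi^2,(m_K-m)^2]$, and let
$\varphi(s)=[(m_K+m)^2-s]^{3/2}/\sqrt s$. Then
\begin{equation}
I(m)=\delta^4\int_{-1}^1d\xi\,(1-\xi^2)^{3/2}\varphi(\bar s+\delta\xi)\,.
\end{equation}
The entries of Table~\ref{tab:massive} follow from the three-point Gauss rule
for this weight,
\begin{equation}
I\simeq\frac{\pi\delta^4}{24}
\Big[5\varphi(\bar s)+2\sum_\pm\varphi\big(\bar s\pm\delta\sqrt{3/8}\big)\Big].
\end{equation}
At $m=0$ it reproduces the coefficient of Ref.~\cite{ST} to the three digits
quoted there.

\begin{thebibliography}{99}
\bibitem{Holdom} B.~Holdom, Phys. Lett. B {\bf 166}, 196 (1986).
\bibitem{Dobrescu} B.~A.~Dobrescu, Phys. Rev. Lett. {\bf 94}, 151802 (2005).
\bibitem{FGM17} M.~Fabbrichesi, E.~Gabrielli and B.~Mele, Phys. Rev. Lett.
{\bf 119}, 031801 (2017).
\bibitem{ST} J.-Y.~Su and J.~Tandean, Eur. Phys. J. C {\bf 80}, 824 (2020),
arXiv:2006.05985.
\bibitem{FGM26} M.~Fabbrichesi, E.~Gabrielli and K.~M\"u\"ursepp,
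arXiv:2610.08911.
\bibitem{OKA} OKA Collaboration, arXiv:2605.23533.
\bibitem{BES} BESIII Collaboration, Phys. Lett. B {\bf 852}, 138614 (2024);
arXiv:2603.03199.
\bibitem{KOTO} KOTO Collaboration, arXiv:2511.08110; T.~Wu, PoS
{\bf ICHEP2024}, 292 (2025).
\bibitem{CIP} G.~Colangelo, G.~Isidori and J.~Portol\'es, Phys. Lett. B
{\bf 470}, 134 (1999).
\bibitem{Gao} D.-N.~Gao, Phys. Rev. D {\bf 67}, 074028 (2003),
hep-ph/0212280.
\bibitem{CM} O.~Cat\`a and V.~Mateu, JHEP {\bf 09}, 078 (2007).
\bibitem{MS} P.~Mertens and C.~Smith, JHEP {\bf 08}, 069 (2011),
arXiv:1103.5992.
\bibitem{KS} J.~F.~Kamenik and C.~Smith, JHEP {\bf 03}, 090 (2012),
arXiv:1111.6402.
\bibitem{Bali12} G.~S.~Bali {\it et al.}, Phys. Rev. D {\bf 86}, 094512 (2012),
arXiv:1209.6015.
\bibitem{Bali20} G.~S.~Bali, G.~Endr\H{o}di and S.~Piemonte, JHEP {\bf 07}, 183
(2020), arXiv:2004.08778.
\bibitem{ETM24} S.~Bacchio {\it et al.}, arXiv:2404.10644.
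\bibitem{Lubicz} V.~Lubicz {\it et al.}, Phys. Rev. D {\bf 98}, 014516 (2018).
\bibitem{Baum} I.~Baum {\it et al.}, Phys. Rev. D {\bf 84}, 074503 (2011),
arXiv:1108.1021.
\bibitem{BBK} P.~Ball, V.~M.~Braun and N.~Kivel, Nucl. Phys. B {\bf 649}, 263
(2003), hep-ph/0207307.
\bibitem{MP} V.~Mateu and J.~Portol\'es, Eur. Phys. J. C {\bf 52}, 325 (2007).
\bibitem{Low} F.~E.~Low, Phys. Rev. {\bf 110}, 974 (1958).
\bibitem{RBC} C.~Allton {\it et al.}, Phys. Rev. D {\bf 78}, 114509 (2008).
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08}, 098
(2016).
\bibitem{NA48} NA48/2 Collaboration, Phys. Lett. B {\bf 715}, 105 (2012),
arXiv:1206.7065.
\bibitem{PDG} Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{SN} J.~Martin Camalich {\it et al.}, Phys. Rev. D {\bf 103}, L121301
(2021).
\bibitem{NA62} NA62 Collaboration, arXiv:2507.17286.
\end{thebibliography}

\end{document}
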